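\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{d}
\newcommand{\ecc}{D}
\newcommand{\PoA}{\operatorname{PoA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MaxGame}{\textup{\textsc{MaxGame}}}

\title{A short proof that the max-distance network creation\\
game has unbounded price of anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlegel recently proved that, at edge price $\alpha=1$, the max-distance
network creation game has $\PoA\ge2^{\sqrt{\log_2 n}-O(\log\log n)}$ for
infinitely many $n$. We give a simpler proof, which yields
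$\PoA>\frac1{24}2^{\sqrt{\log_2 n}}$ for all large $n$. The players are placed
on a high-dimensional Sierpi\'nski gasket, where distances can be bounded from
below by looking at one coordinate. Averaging over the coordinates gives a
single inequality that excludes all profitable deviations. The same argument,
applied to a variant of the gasket, raises the bound to
$2^{\sqrt{2\log_2 n}-O(\log\log n)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Network creation games, introduced by Fabrikant et al.~\cite{Fabrikant2003},
describe players who weigh the price of links against their distances to the
others. In the variant \MaxGame\ of Demaine et al.~\cite{Demaine2012}, only a
player's largest distance counts. Schlegel~\cite[Theorem~1.1]{Schlegel2026}
showed that its price of anarchy at unit edge price is at least
$2^{\sqrt{\log_2 n}-O(\log\log n)}$ along an infinite sequence of values of
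$n$. We give a short proof of this theorem in a slightly stronger form.

\begin{theorem}\label{thm:poa}
For every $n\ge2^{16}$,
\[
 \PoA(n,1)>\frac1{24}\,2^{\sqrt{\log_2 n}}.
\]
With the upper bound of Mihal\'ak and Schlegel~\cite{MihalakSchlegel2013}, it
follows that $\PoA(n,1)=2^{\Theta(\sqrt{\log n})}$.
\end{theorem}

From~\cite{Schlegel2026} we keep the way in which a base graph is turned into
a strategy profile: subdivide its bipartite double cover and let the new
vertices pay for all edges. We also keep the idea of answering each deviation
with a distant target. The base graph there is the Hanoi-type graph on words
of Lavrov, Loh and Messegu\'e~\cite{LLM}. Its analysis takes one induction to
bound the diameter, a second induction on the structure of shortest paths to
bound distances from below, and a rerouting argument to obtain walks of both
parities. The equilibrium is then checked against a table of exact distances.

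Our base graph is a close relative, the Sierpi\'nski gasket graph, which we
regard as a set of integer vectors. An edge changes each coordinate by at most
one, so the second induction is not needed. The first reduces to the remark
that any two of the translates forming the gasket meet, and a loop at each
vertex replaces the rerouting. In place of the table we prove one inequality,
by averaging: every set of $t\ge1$ players is at distance at least $R+1-t$
from some vertex, where $R$ is the diameter.

Sections~\ref{sec:construction} and~\ref{sec:deviations} contain the whole
proof of the lower bound and use no outside result.
Appendix~\ref{app:exponent}, which is not needed for Theorem~\ref{thm:poa},
improves the coefficient of $\sqrt{\log_2 n}$ from $1$ to $\sqrt2$.

\section{Model and upper bound}\label{sec:prelim}

Let $V$ be a set of $n\ge3$ players. A strategy of $v\in V$ is a set
$s_v\subseteq V\setminus\{v\}$, and a profile $s$ determines the undirected
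graph $G$ with the edges $vw$, $w\in s_v$. For nonempty $T\subseteq V$ put
\[
 \ecc_G(T)=\max_{z\in V}\,\min_{v\in T}\dist_G(v,z).
\]
Thus $\ecc_G(\{v\})$ is the eccentricity of $v$, which is infinite when $G$ is
disconnected. At edge price $\alpha>0$, player $v$ pays
$\alpha|s_v|+\ecc_G(\{v\})$. A profile is a \textbf{pure Nash equilibrium} if
no player can pay less by changing only its own strategy. The \textbf{social
cost} is the sum of all payments, and $\PoA(n,\alpha)$ is the ratio of the
highest social cost of an equilibrium to the lowest social cost of any profile.

Mihal\'ak and Schlegel~\cite{MihalakSchlegel2013}, building on Demaine et
al.~\cite{Demaine2012}, proved that
\begin{equation}\label{eq:uniform}
 \PoA(n,\alpha)\le2^{O(\sqrt{\log n})}\qquad\text{for all }\alpha>0.
\end{equation}
As in~\cite{Schlegel2026}, this is used only for the last sentence of
Theorem~\ref{thm:poa}.

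\section{The construction}\label{sec:construction}

For an integer $k\ge1$, let
\[
 L=2^k,\qquad R=2L+2,\qquad a=8L.
\]

\subsection{The gasket and the players}

Let $H_0$ be the complete graph on the unit vectors $e_1,\dots,e_a$ of $\Z^a$,
with a loop at every vertex. Define $H_{j+1}$ as a union of translated copies
of the graph $H_j$,
\[
 H_{j+1}=\bigcup_{p=1}^a\,\bigl(H_j+2^je_p\bigr).
\]
We call $H=H_k$ the \textbf{gasket} and its vertices
\textbf{points}.\footnote{Apart from the loops, these are the Sierpi\'nski
gasket (or triangle) graphs, whose diameter is well known; see the
survey~\cite{HKZ}. Adding loops before taking the double cover, as we do, gives
the extended double cover of Alon~\cite{Alon1986}.}

\begin{lemma}[The gasket]\label{lem:gasket}
The graph $H$ has a loop at every point, and:
\begin{enumerate}
\item[(a)] every point is nonnegative and has coordinate sum less than $a/4$;
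\item[(b)] adjacent points differ by at most $1$ in each coordinate;
\item[(c)] $Le_1,\dots,Le_a$ are points, and any two points are joined by a
walk of length exactly $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $H$ is a union of translates of $H_0$, and its points are nonnegative
with coordinate sum $L$. This gives the loops, (a) and (b). We prove (c) for
$H_j$, with $2^j$ in place of $L$, by induction; the case $j=0$ is clear. Since
$2^je_p$ and $2^je_q$ lie in $H_j$, the point $2^j(e_p+e_q)$ lies in both the
$p$th and the $q$th copy of $H_j$. Taking $p=q$ shows that $2^{j+1}e_p$ lies in
$H_{j+1}$. To get from a point of the $p$th copy to a point of the $q$th, walk
$2^j$ steps to $2^j(e_p+e_q)$ and $2^j$ steps onward.
\end{proof}

For each point $x$ create two \textbf{non-buyers} $(x,0)$ and $(x,1)$, who buy
no edges; the second entry is their \textbf{bit}. For each ordered pair $(x,y)$
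of adjacent points, including $x=y$, create one or more \textbf{buyers}, each
of whom buys the two edges to $(x,0)$ and $(y,1)$. Let $G$ be the resulting
graph. It is bipartite, with the buyers on one side, and a path that passes
through a buyer changes the bit.

Give the non-buyer $(x,b)$ the \textbf{position} $2x$, and a buyer of the pair
$(x,y)$ the position $x+y$. By (a) and (b), positions are nonnegative with
coordinate sum less than $a/2$, and each coordinate changes by at most $1$
along an edge of $G$.

\subsection{Distances and far targets}

The next two lemmas hold however many buyers each pair has, provided that it
has at least one.

\begin{lemma}[Diameter]\label{lem:diameter}
All distances in $G$ are at most $R$.
\end{lemma}

\begin{proof}
Each step of a walk in $H$ lifts to two steps in $G$ that change the bit. Since
$L$ is even, (c) puts any two non-buyers of the same bit within distance $2L$.
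A buyer has a neighbour of each bit, so it is within $2L+1$ of every non-buyer.
Two vertices on the same side of $G$ need at most one further step, as no
vertex is isolated.
\end{proof}

\begin{lemma}[Far targets]\label{lem:far}
Every nonempty $T\subseteq V(G)$ satisfies
\[
 |T|+\ecc_G(T)\ge R+1.
\]
\end{lemma}

\begin{proof}
We may assume that $t=|T|\le R$. The coordinates of all positions in $T$ add up
to less than $ta/2$. Hence there is an index $q$ such that every vertex of $T$
has $q$th coordinate less than $t/2$. Let $z$ be a buyer of the pair
$(Le_q,Le_q)$, and let $z_b=(Le_q,b)$, $b\in\{0,1\}$, be its two neighbours.
These three vertices have $q$th coordinate $2L\ge t/2$. So $z\notin T$, and
every $v\in T$ satisfies
\begin{equation}\label{eq:far}
 \dist_G(v,z_b)>2L-t/2\quad(b=0,1),
 \qquad\text{hence}\qquad
 \dist_G(v,z)>R-1-t/2.
\end{equation}
If $t\ge2$, then $R-1-t/2\ge R-t$, so $\ecc_G(T)\ge R-t+1$ as required.

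If $T=\{v\}$, parity supplies the missing unit. When $v$ is a buyer,
$\dist_G(v,z)$ is even, so \eqref{eq:far} makes it at least $R$. When $v$ is a
non-buyer of bit $b$, we have $\dist_G(v,z_{1-b})\equiv2\pmod4$. Since $4$
divides $2L$, \eqref{eq:far} makes this distance at least $2L+2=R$.
\end{proof}

\section{Equilibrium and price of anarchy}\label{sec:deviations}

\begin{theorem}\label{thm:equilibrium}
If every ordered pair of adjacent points has at least two buyers, then the
profile above is a pure Nash equilibrium for $\alpha=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:diameter}, non-buyers pay at most $R$ and buyers at most
$R+2$. Suppose that a player $u$ switches to the strategy $S$.

\textbf{Non-buyer.}
A shortest path from $u$ can use a new edge only as its first step. By
Lemma~\ref{lem:far}, $u$ now pays at least
\[
 |S|+\ecc_G(S\cup\{u\})\ge R.
\]

\textbf{Buyer.}
Nobody buys an edge to $u$, so its new neighbourhood is $S$, and we may assume
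$S\ne\varnothing$. Every pair still has a buyer in $G-u$, so
Lemma~\ref{lem:far} applies to that graph. Thus $u$ now pays
\[
 |S|+1+\ecc_{G-u}(S)\ge R+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
Let $m$ be the number of ordered pairs of adjacent points. Because of the
loops, there are at most $m$ points. With two buyers per pair we therefore have
at most $4m$ players, and adding buyers gives an equilibrium for every
$n\ge4m$. Its social cost is at least $nR$, by Lemma~\ref{lem:far} for
singletons, whereas that of a star is $3n-2$. Hence
\begin{equation}\label{eq:ratio}
 \PoA(n,1)>\frac R3>\frac{2^{k+1}}3\qquad\text{whenever }n\ge4m.
\end{equation}
The gasket is a union of $a^k$ translates of $H_0$ and $a=2^{k+3}$, so
$4m\le4a^{k+2}\le2^{(k+3)^2}$. Given $n\ge2^{16}$, take
$k=\lfloor\sqrt{\log_2 n}\rfloor-3\ge1$. Then $n\ge4m$ and
$k+1>\sqrt{\log_2 n}-3$, so \eqref{eq:ratio} gives the lower bound. The last
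sentence of the theorem follows from \eqref{eq:uniform}.
\end{proof}

\begin{remark}\label{rem:general}
The proof of \eqref{eq:ratio} uses nothing about $H$ or $a$ beyond
Lemma~\ref{lem:gasket}. It applies to any finite graph with these properties
for $L=2^k$, in any dimension $a$.
\end{remark}

\section{Open problems}\label{sec:discussion}

Schlegel~\cite{Schlegel2026} asks for the correct coefficient of
$\sqrt{\log_2 n}$ in the exponent, which he places between $1$ and $2$.
Appendix~\ref{app:exponent} shows that it is at least $\sqrt2$. We do not know
whether this value is sharp.

His other two questions concern edge prices different from $1$ and the sum
version of the game. Our argument trades one edge against one unit of distance
to a single target, and it answers neither.

\appendix
\section{A larger exponent}\label{app:exponent}

The gasket uses $a$ copies at every level. Fewer suffice at the lower levels if
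the dimension grows along with the graph.

\begin{proposition}\label{prop:exponent}
As $n\to\infty$, we have $\PoA(n,1)\ge2^{\sqrt{2\log_2 n}-O(\log\log n)}$.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and put $c=4k+5$ and $a_j=2^jc$. We define graphs $H'_j$ in
$\Z^{a_j}$, starting with the complete graph $H'_0$ on the unit vectors of
$\Z^c$, with loops. Index the coordinates of $\Z^{a_{j+1}}$ by the pairs
$(q,\tau)$ with $1\le q\le a_j$ and $\tau=\pm1$. For each such pair
$(p,\sigma)$, define an injection $F_{p,\sigma}\colon\Z^{a_j}\to\Z^{a_{j+1}}$ by
\[
 F_{p,\sigma}(x)_{(q,\tau)}=
 \begin{cases}
  x_q&\text{if }q\ne p,\\
  2^j+\sigma\tau x_p&\text{if }q=p.
 \end{cases}
\]
Let $H'_{j+1}$ be the union of the $a_{j+1}$ copies $F_{p,\sigma}(H'_j)$. Every
point has a loop. We check (a)--(c) of Lemma~\ref{lem:gasket} for $H'_k$, with
$a=a_k$.

\textbf{Coordinates.}
By induction, all coordinates in $H'_j$ lie in $[0,2^j]$ and change by at most
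$1$ along an edge. A point with coordinate sum $w$ is mapped to a point with
sum at most $2w+2^{j+1}$, so the sums in $H'_j$ are at most $(j+1)2^j$. Since
$(k+1)2^k<a_k/4$, this gives (a) and (b).

\textbf{Walks.}
Suppose that (c) holds for $H'_j$ with $2^j$ in place of $L$. Then $H'_{j+1}$
contains $F_{p,\sigma}(2^je_p)=2^{j+1}e_{(p,\sigma)}$. For $q\ne p$, the point
$F_{p,\sigma}(2^je_q)$ has the value $2^j$ in the four coordinates $(p,\pm1)$,
$(q,\pm1)$ and vanishes elsewhere. By symmetry it lies in all four copies with
these indices. Thus any two copies meet, and concatenating two walks of length
$2^j$ proves (c) for $H'_{j+1}$.

\textbf{Size.}
The number $m$ of ordered pairs of adjacent points of $H'_k$ is at most
$c^2a_1\cdots a_k=c^{k+2}2^{k(k+1)/2}$. Hence there is an absolute constant
$C>0$ such that $\log_2(4m)\le\frac12(k+C\log_2k)^2$ for all $k\ge2$. For large
$n$, take $k=\lfloor\sqrt{2\log_2 n}-C\log_2\log_2 n\rfloor$. Then
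$2\le k\le\log_2 n$, so $n\ge4m$. By Remark~\ref{rem:general}, the claim
follows from \eqref{eq:ratio}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Alon1986}
N.~Alon.
\newblock Eigenvalues and expanders.
\newblock \emph{Combinatorica}, 6:83--96, 1986.

\bibitem{Demaine2012}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
\newblock The price of anarchy in network creation games.
\newblock \emph{ACM Transactions on Algorithms}, 8(2), 2012.

\bibitem{Fabrikant2003}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
\newblock On a network creation game.
\newblock In \emph{22nd ACM Symposium on Principles of Distributed Computing
(PODC)}, pages 347--351, 2003.

\bibitem{HKZ}
A.~M. Hinz, S.~Klav\v{z}ar, and S.~S. Zemlji\v{c}.
\newblock A survey and classification of Sierpi\'nski-type graphs.
\newblock \emph{Discrete Applied Mathematics}, 217:565--600, 2017.

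\bibitem{LLM}
M.~Lavrov, P.-S.~Loh, and A.~Messegu\'e.
\newblock Distance-uniform graphs with large diameter.
\newblock arXiv:1703.01477, 2017.

\bibitem{MihalakSchlegel2013}
M.~Mihal\'ak and J.~C. Schlegel.
\newblock The price of anarchy in network creation games is (mostly) constant.
\newblock \emph{Theory of Computing Systems}, 53(1):53--72, 2013.

\bibitem{Schlegel2026}
C.~Schlegel.
\newblock The price of anarchy in the max-distance network creation game is
not constant.
\newblock arXiv:2609.17395, 2026.

\end{thebibliography}
\end{document}
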